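# Sharp strictification theorems for limits of homotopy theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bergner proved that the homotopy fiber product of two left Quillen functors presents the homotopy pullback of the associated homotopy theories. Balzin extended this to lax limits of arbitrary diagrams of left Quillen functors between bicomplete model categories. We determine exactly which indexing categories have this property for all diagrams of cofibration categories, at every level of cocompleteness. When only finite colimits are available, the condition is local finiteness, splitting of idempotents and locally finite Baues–Wirsching dimension. We also determine the shapes for which the functors need only preserve weak equivalences. They are the locally finite free categories, and they include the fiber product.

## 1. Introduction

### 1.1 The problem

A *cofibration category* is a category $C$ with subcategories of cofibrations and weak equivalences, both containing all isomorphisms, such that:

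- weak equivalences satisfy 2-out-of-6;
- there is an initial object, and every map out of it is a cofibration;
- pushouts of cofibrations exist, and cofibrations and acyclic cofibrations are stable under pushout;
- every map factors as a cofibration followed by a weak equivalence.

The cofibrant objects of any model category form an example. We write $\gamma:C\to LC$ for the $\infty$-categorical localization.

Let $\kappa$ be an infinite regular cardinal. An $\aleph_0$-*cofibration category* is just a cofibration category. For uncountable $\kappa$, a $\kappa$-*cofibration category* also has $\kappa$-small coproducts and colimits of countable sequences of cofibrations. Its cofibrations and its acyclic cofibrations must be closed under these coproducts and countable compositions. A functor is $\kappa$-*exact* if it preserves weak equivalences, cofibrations and all the colimits listed.

A *diagram* on a small category $I$ is a pseudofunctor $i\mapsto C_i$, $f\mapsto f_!$, where the $C_i$ are cofibration categories and the $f_!$ preserve weak equivalences. It is $\kappa$-*exact* if it consists of $\kappa$-cofibration categories and $\kappa$-exact functors.

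Let $E\to I$ be the Grothendieck construction, and let $\mathcal E\to I$ be the cocartesian fibration classified by $i\mapsto LC_i$. The localizations assemble to a functor $\gamma:E\to\mathcal E$ over $I$ that preserves cocartesian edges. For a category $J$ over $I$, put
$$\Gamma(J)=\operatorname{Fun}_I(J,E),\qquad \Gamma_\infty(J)=\operatorname{Fun}_I(J,\mathcal E).$$
An object of $\Gamma(J)$ is a *section*: objects $X_j\in C_j$ with strictly compatible structure maps $f_!X_j\to X_k$ for $f:j\to k$. Weak equivalences of sections are objectwise. The $\infty$-category $\Gamma_\infty(I)$ is the lax limit of the $LC_i$.

Let $\mathcal A$ be a category with weak equivalences, $w\mathcal A$ its subcategory of weak equivalences, and $\mathcal B$ an $\infty$-category. We call a functor $\mathcal A\to\mathcal B$ inverting weak equivalences a *presentation* if
$$|w(\mathcal A^{[n]})|\longrightarrow \operatorname{Fun}([n],\mathcal B)^{\simeq}$$
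is a weak homotopy equivalence for all $n$. Thus Rezk's classification diagram of $\mathcal A$ is levelwise equivalent to the complete Segal space of $\mathcal B$. This implies $L\mathcal A\simeq\mathcal B$ [MG, Theorem 3.8].

**Definition.** A diagram *strictifies* if $\Gamma(I)\to\Gamma_\infty(I)$ is a presentation.

For a set $S$ of arrows, let $\Gamma^S\subset\Gamma$ consist of the sections whose structure maps along $S$ are weak equivalences. Define $\Gamma^S_\infty$ using equivalences. By (F1) below, $\Gamma^S$ is the preimage of $\Gamma^S_\infty$. So if a diagram strictifies, restricting to components shows that $\Gamma^S(I)\to\Gamma_\infty^S(I)$ is a presentation for every $S$.

When $S$ consists of all arrows, $\Gamma^S_\infty(I)$ is the homotopy limit $\lim_i LC_i$ [HTT, 3.3.3.2]. If moreover $I$ is a cospan, $\Gamma^S(I)$ is the homotopy fiber product studied by Bergner.

### 1.2 Previous results

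- Bergner treated homotopy fiber products of left Quillen functors [Be1, Theorem 4.1], and later general homotopy limits [Be2].
- Harpaz treated lax limits of simplicial combinatorial model categories [Ha].
- Balzin [Ba1] proved that sections model the lax limit for every small $I$ and every diagram of bicomplete model categories and Quillen adjunctions. This had been conjectured by Hirschowitz and Simpson [HS]. Over Reedy categories he allows more general functors, subject to admissibility conditions and preservation of (acyclic) cofibrations.
- In [Ba2], Balzin models lax limits by "Segal sections", for functors between model categories that preserve fibrations and acyclic fibrations.
- Barwick and Kan [BK] compute pullbacks of arbitrary relative functors between partial model categories by a three-arrow construction.
- For cofibration categories, Szumiło treats pullbacks of exact functors along fibrations [Sz, KS]. Cisinski proves $L(C^I)\simeq\operatorname{Fun}(I,LC)$ for finite direct $I$, and for all small $I$ when $C$ is homotopy cocomplete [Ci, 7.6.17 and 7.9.8].

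All of these give sufficient conditions. We give necessary and sufficient ones.

### 1.3 New results

The question is invariant under equivalence, so **we assume that $I$ is skeletal**. Let $I_{\le b}$ be the full subcategory of objects that admit an arrow to $b$.

The *factorization category* $FJ$ of a category $J$ has the arrows of $J$ as objects. A morphism $f\to g$ is a pair $(u,v)$ with $g=vfu$. An $FJ$-*module* is a functor $FJ\to\mathrm{Ab}$. The *Baues–Wirsching dimension* $\operatorname{Dim}J$ is the projective dimension of the constant $FJ$-module $\mathbb Z$ [BW].

**Theorem A.** *For a small skeletal category $I$ and an infinite regular cardinal $\kappa$, the following are equivalent.*

1. *Every $\kappa$-exact diagram on $I$ strictifies.*
2. *For every $\kappa$-cofibration category $C$, the functor $L(C^I)\to\operatorname{Fun}(I,LC)$ is essentially surjective.*
3. *Every object of $I$ is the target of fewer than $\kappa$ arrows. If $\kappa=\aleph_0$, then in addition idempotents split in $I$, and $\operatorname{Dim}I_{\le b}<\infty$ for every $b$.*

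Let $DI$ be the category whose objects are the functors $\sigma:[n]\to I$ and whose morphisms are the injective monotone maps over $I$. Let $p:DI\to I$ be given by $p\sigma=\sigma(n)$. Let $S_0$ be the set of arrows that $p$ sends to identities.

**Theorem B.** *Consider arbitrary diagrams, whose functors only preserve weak equivalences.*

1. *Every diagram on $I$ strictifies if and only if $I$ is the free category on a quiver in which only finitely many paths end at each vertex.*
2. *For every $I$ and every diagram, $\Gamma^{S_0}(DI)$ presents the lax limit $\Gamma_\infty(I)$.*

The cospan is free, so Theorem B gives the following.

**Corollary C.** *Let $F_1:C_1\to C_3$ and $F_2:C_2\to C_3$ be any weak-equivalence-preserving functors between cofibration categories. The category of tuples*
$$(x_1,\ x_2,\ x_3,\ F_1x_1\xrightarrow{\sim}x_3\xleftarrow{\sim}F_2x_2)$$
*presents $LC_1\times_{LC_3}LC_2$.*

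Bergner's theorem is the case of left Quillen functors restricted to cofibrant objects. Taking $C_1$ to be a point gives the homotopy fiber over any object, which removes the limitation discussed in [Be1, §3]. Theorem A for large $\kappa$ gives Balzin's theorem on Quillen adjunctions, in the form for cofibrant-valued sections.

The main new results are the two classifications, Theorems A and B(1). Their positive halves need no fibrations, lifting properties, adjoints or functorial factorizations. For example, exact diagrams on any finite Reedy category strictify using only finite colimits (§9). Theorem B(2) is an analogue of [Ba2] with no condition on the functors beyond preservation of weak equivalences.

Necessity concerns the lax limit, or equivalently all $S$ at once. For one fixed $S$, more shapes may work. We do not treat the simplicial indexing categories of [Ha] or the $\infty$-categorical inputs of [Ci], and we do not claim to subsume Balzin's Reedy theorem.

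Induction over latching objects is used in [HS, Ba1], and the category $DI$ is used in [RB, Sz, KS]. Section 6 adapts Wall's finiteness argument [Wa] to diagrams, in the spirit of [Lü].

## 2. Conventions and quoted facts

All categories are small in some universe and are identified with their nerves. A *sieve* is a full subcategory that contains the source of every arrow into it. A *cosieve* is the dual notion.

"Cofinal" has its $\infty$-categorical meaning: $q$ is cofinal if all comma categories $x/q$ are weakly contractible [HTT, 4.1.3.1]. Right adjoints and localizations are cofinal. If $q$ is cofinal, then $q'$ is cofinal if and only if $q'q$ is [HTT, 4.1.1.3].

We use the following facts, where $C$ is a cofibration category.

**(F1)** A map is a weak equivalence if and only if $\gamma$ inverts it [RB, Theorem 7.2.7]. Every map in the homotopy category has the form $\gamma(s)^{-1}\gamma(f)$ with $s$ a weak equivalence [Br, Theorem 1, dualized].

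**(F2)** The functor $\gamma$ preserves the initial object and pushouts along cofibrations [Ci, 7.5.6, dualized].

**(F3)** In a $\kappa$-cofibration category with $\kappa$ uncountable, $\kappa$-small coproducts and colimits of sequences of cofibrations preserve objectwise weak equivalences. This is a standard consequence of Ken Brown's lemma; see [RB, §1.6].

**(F4)** In any $\infty$-category, colimits can be computed by decomposing the indexing simplicial set into coproducts, pushouts along monomorphisms and increasing unions, provided the colimits involved exist [HTT, §4.2.3 and 4.4.2.2].

## 3. Tame direct categories

Call a functor $G:K\to C$ *good* if it has a colimit and $\gamma$ preserves that colimit. Finite discrete diagrams are good. Restriction along a cofinal functor preserves and reflects goodness.

**Lemma 3.1.** *Let $K$ be obtained from a full subcategory $K'$ by adding one object $k$ that is the source of no nonidentity arrow. Suppose that $G:K\to C$ is good on $K'$ and on $K'/k$, and that $\operatorname{colim}_{K'/k}G\to G_k$ is a cofibration. Then $G$ is good, and $\operatorname{colim}_{K'}G\to\operatorname{colim}_KG$ is a cofibration.*

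*Proof.* The nerve of $K$ is the pushout of $K'\leftarrow K'/k\to(K'/k)^{\triangleright}$. Apply (F4) in $C$ and in $LC$, and use (F2). ∎

Fix an arbitrary diagram on $I$ and a functor $J\to I$. Assume $J$ is *direct*: it has a degree function to $\mathbb N$ that is raised by every nonidentity arrow. Let $\partial j\subset J/j$ be the full subcategory of nonidentity arrows, and let $J_{<j}$ be the sieve of their sources.

A section $X$ on $J_{<j}$ has a *latching diagram*
$$\partial j\to C_j,\qquad (f:k\to j)\mapsto f_!X_k.$$
Its colimit, if it exists, is written $L_jX$. Extending $X$ to $j$ amounts to choosing a cocone under this diagram.

A section on a sieve is *cofibrant* if, at each object $j$ of the sieve, the latching diagram is good and $L_jX\to X_j$ is a cofibration. We call $J$ *tame* if, for every $j$, every cofibrant section on $J_{<j}$ has a good latching diagram at $j$.

The next lemma is the reason that no exactness is needed in this section. All the cells attached in its proof lie in a single fiber.

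**Lemma 3.2.** *If $J$ is tame and $P$ is a finite poset, then $J\times P$ is tame. If $X$ is cofibrant on $J\times P$, then each $X(-,q)$ is cofibrant.*

*Proof.* We prove the following claim by induction on $\deg j$. If $X$ is cofibrant on $(J\times P)_{<(j,q)}$, then the latching diagrams of $X(-,q)$ at $j$ and of $X$ at $(j,q)$ are good, and
$$L_jX(-,q)\to L_{(j,q)}X$$
is a cofibration. The claim implies both assertions.

By the inductive hypothesis, $X(-,q)$ is cofibrant on $J_{<j}$. Its latching diagram at $j$ is therefore good. Since $\partial j\times\{q\}$ is cofinal in $\partial j\times P_{\le q}$, the latching diagram of $X$ is good on the latter category, with colimit $L_jX(-,q)$.

The remaining objects of $\partial(j,q)$ are the pairs $(\mathrm{id}_j,q')$ with $q'<q$. Add them in an order refining that of $P$. At each step the map in Lemma 3.1 is $L_{(j,q')}X\to X(j,q')$. This is a cofibration whose source is a good colimit, so Lemma 3.1 proves the claim. ∎

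**Lemma 3.3.** *Let $J$ be tame.*

1. *Every section receives a weak equivalence from a cofibrant section.*
2. *Let $U\subset J$ be a sieve and $X$ a cofibrant section on $U$. Let $Y\in\Gamma_\infty(J)$ restrict to $\gamma X$. Then $X$ has a cofibrant extension $\bar X$ to $J$ with an equivalence $Y\to\gamma\bar X$ that restricts to the identity on $U$.*

*Proof.* (1) Given a section $Z$, construct $X\to Z$ by induction on degree, factoring each map $L_jX\to Z_j$.

(2) Well-order the objects outside $U$ by nondecreasing degree. We extend the section and the equivalence one object at a time, taking unions at limit stages. Suppose that $X$ and an equivalence $h:Y|_V\to\gamma X$ are given on a sieve $V$, and let $j$ be the next object.

The restriction
$$\rho:\Gamma_\infty(V\cup\{j\})\to\Gamma_\infty(V)$$
is a categorical fibration. So $h$ lifts to an equivalence $Y|_{V\cup\{j\}}\to Y'$ with $Y'$ in the fiber over $\gamma X$.

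This fiber is the $\infty$-category of extensions of $\gamma X|_{\partial j}$ to $(\partial j)^\triangleright$ over $I$. Let $G$ be the latching diagram of $X$ at $j$. Let $\tau:\partial j\times[1]\to E$ be the transformation from $X|_{\partial j}$ to $G$ with cocartesian components, and consider extensions of $\gamma\tau$ to $(\partial j\times[1])^\triangleright$ over $I$.

Restricting such extensions to the cone on either end is an equivalence. At the end $0$ this holds because the components are cocartesian, and at the end $1$ it holds by cofinality; compare [HTT, 4.3.1.9]. This identifies the fiber with the $\infty$-category of cocones under $\gamma G$ in $LC_j$. The same identification exists in $E$, and the two are compatible with $\gamma$.

Since $G$ is good, the fiber is equivalent to $(LC_j)_{\gamma L_jX/}$. By (F1) and factorization, every object of this undercategory is equivalent to $\gamma(c)$ for a cofibration $c:L_jX\to x$. Hence $Y'$ is equivalent, within the fiber, to the image of a cofibrant extension of $X$. As $\rho$ is an inner fibration, the two equivalences have a composite lying exactly over $h$. ∎

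**Proposition 3.4.** *Let $J$ be tame, and let $\mathcal A\subset\Gamma(J)$ be a full subcategory containing all cofibrant sections. Then $\mathcal A\to\Gamma_\infty(J)$ is a presentation.*

*Proof.* By Lemma 3.2, the same hypotheses hold for $\mathcal A^{[n]}\subset\Gamma(J\times[n])$. So it suffices to show that $|w\mathcal A|\to\Gamma_\infty(J)^\simeq$ is a weak equivalence.

Take a map $S^{m-1}\to|w\mathcal A|$, with $m\ge0$, and an extension of its image over the disc. We must lift the extension up to homotopy relative to the boundary. We may first change the data by a homotopy.

By simplicial approximation, we may assume that the sphere is a functor $X:P\to w\mathcal A$, where $P$ is the face poset of a subdivision of $\partial\Delta^m$. By Lemmas 3.2 and 3.3(1), we may assume that $X$ is cofibrant as a section on $J\times P$. Since the target is a Kan complex, the extension is represented by a map $Y:P^\triangleright\to\Gamma_\infty(J)^\simeq$.

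Apply Lemma 3.3(2) to the sieve $J\times P\subset J\times P^\triangleright$. The resulting section $\bar X$ has cofibrant values by Lemma 3.2. It sends the arrows of $P^\triangleright$ to weak equivalences by (F1). So $\bar X:P^\triangleright\to w\mathcal A$ is the required lift. ∎

## 4. The positive statements of Theorem B

Suppose that $I$ is free on a quiver with finitely many paths ending at each vertex. Then $I$ is direct. Each $\partial j$ is a finite disjoint union of categories with terminal objects, one for each edge into $j$. Every latching diagram is therefore good. Proposition 3.4 gives the "if" part of Theorem B(1), and hence Corollary C.

The next lemma is standard. We include a proof for our version of $DI$.

**Lemma 4.1.** *For every small category $J$, the functor $p:DJ\to J$ is a localization at $S_0$.*

*Proof.* Let $G$ be a functor from $DJ$ to spaces that inverts $S_0$. Its left Kan extension has value $(p_!G)(j)=\operatorname{colim}_{D(J/j)}G$.

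Put $t=\mathrm{id}_j$, and let $\Phi\subset D(J/j)$ be the full subcategory of simplices with last vertex $t$. Write $\tau*t$ for $\tau$ with $t$ appended. The natural zigzag $\tau\to\tau*t\leftarrow(t)$ contracts $\Phi$. For any $\sigma$, the zigzag $\tau\to\tau*t\leftarrow\sigma*t$ contracts $\sigma/\Phi$.

So $\Phi$ is cofinal and contractible, and $G$ inverts all its arrows. Hence the unit $G\to p^*p_!G$ is an equivalence. Since $p^*$ is conservative, the counit is an equivalence too. Thus $DJ[S_0^{-1}]\to J$ induces an equivalence on space-valued functors. It is therefore fully faithful, and it is surjective on objects. ∎

**Lemma 4.2.** *The category $DI$ is tame for every diagram on $I$.*

*Proof.* For $\sigma:[n]\to I$, the category $\partial\sigma$ is the poset of proper nonempty subsets of $[n]$. It is empty for $n=0$. For $n>0$, the subsets not containing $n$ have a greatest element, so the latching diagram is good on them.

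Add the proper subsets containing $n$ in order of size. For each such face $\tau$, the arrow $p\tau\to p\sigma$ is an identity. So the map in Lemma 3.1 is the cofibration $L_\tau X\to X_\tau$ itself. ∎

An edge of $\mathcal E$ over an identity is cocartesian exactly when it is an equivalence. Lemma 4.1 therefore gives
$$p^*:\Gamma_\infty(I)\xrightarrow{\ \simeq\ }\Gamma^{S_0}_\infty(DI).\tag{4.3}$$
Together with Lemma 4.2 and Proposition 3.4, this proves Theorem B(2).

## 5. Resolutions

For a semisimplicial set $K$, let $\operatorname{el}K$ be its category of simplices. Let $N_b$ be the semisimplicial set underlying the nerve of $I/b$, so that $\operatorname{el}N_b=D(I/b)$.

A *weight at $b$* is a semisimplicial set $K$ with fewer than $\kappa$ simplices, equipped with a map to $N_b$. It is *cofinal* if the last-vertex functor $\operatorname{el}K\to I/b$ is cofinal. A $\kappa$-*resolution* of $I$ is a functor $b\mapsto X_b$ to semisimplicial sets, with natural maps $X_b\to N_b$, such that each $X_b$ is a cofinal weight.

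**Proposition 5.1.** *If $I$ has a $\kappa$-resolution, then every $\kappa$-exact diagram on $I$ strictifies.*

We need two lemmas.

**Lemma 5.2.** *Let $C$ be a $\kappa$-cofibration category, $K$ a $\kappa$-small semisimplicial set, and $G:\operatorname{el}K\to C$ cofibrant. Then $G$ is good, and every $\kappa$-exact functor preserves its colimit.*

*Proof.* Suppose first that $\kappa$ is uncountable. Let $T$ be a $\kappa$-small discrete category or the poset $\mathbb N$. It is tame, so its cofibrant diagrams present $\operatorname{Fun}(T,LC)$. By (F3), the adjunction $\operatorname{colim}\dashv\operatorname{const}$ between these diagrams and $C$ descends to the localizations. Hence $\gamma$ preserves $\kappa$-small coproducts and colimits of sequences of cofibrations.

Now let $\kappa$ be arbitrary. The colimit over the $n$-skeleton of $K$ is obtained from the colimit over the $(n-1)$-skeleton by pushing out the coproduct of the latching maps of the $n$-simplices. The sources of these maps are colimits of the same kind over $\partial\Delta^n$. The colimit over $K$ is the colimit of the resulting sequence of cofibrations, which is finite if $\kappa=\aleph_0$. By (F4) and induction on $n$, each step is preserved by $\gamma$ and by $\kappa$-exact functors. ∎

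**Lemma 5.3.** *Every weight at $b$ maps to a cofinal weight at $b$.*

*Proof.* Let $K^\triangleright$ be the semisimplicial cone on $K$, with the cone point as last vertex. Extend $K\to N_b$ by sending the cone point to $\mathrm{id}_b$.

The simplices containing the cone point form a reflective, hence cofinal, subcategory of $\operatorname{el}K^\triangleright$. This subcategory has an initial object and maps constantly to the terminal object of $I/b$. So its map to $I/b$ is cofinal. By cancellation, so is $\operatorname{el}K^\triangleright\to I/b$. ∎

*Proof of Proposition 5.1.* Let $X$ be a resolution.

*Step 1: weighted colimits.* Let $Y\in\Gamma^{S_0}(DI)$ be cofibrant. Define
$$Y^b:D(I/b)\to C_b,\qquad(\sigma,\ f:p\sigma\to b)\mapsto f_!Y_\sigma.$$
By Lemma 5.2 and induction on $\dim\sigma$, simultaneously for all $b$, its latching diagram at $(\sigma,f)$ is good and its latching map is $f_!(L_\sigma Y\to Y_\sigma)$. So $Y^b$ is cofibrant. For a weight $K$ at $b$, the restriction of $Y^b$ to $\operatorname{el}K$ has the same latching maps. Put
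$$K\otimes Y=\operatorname{colim}_{\operatorname{el}K}Y^b.$$
This colimit is good, so $K\otimes-$ preserves weak equivalences.

The colimit is also preserved by each $v_!$, for $v:b\to b'$. So a map $K\to K'$ over $N_b\to N_{b'}$ induces $v_!(K\otimes Y)\to K'\otimes Y$, compatibly with composition. Consequently a functorial family of weights $V$, indexed by a category $J$ over $I$, gives a section $V\otimes Y\in\Gamma(J)$. In particular we obtain
$$RY=X\otimes Y\in\Gamma(I).$$

By Lemma 4.1, $\gamma Y^b$ factors through a functor $\bar Y:I/b\to LC_b$. If $K$ is cofinal, the canonical map $\gamma(K\otimes Y)\to\operatorname{colim}_{I/b}\bar Y$ is an equivalence. Therefore:

$(*)$ *Every map of cofinal weights at $b$ induces a weak equivalence after applying $-\otimes Y$.*

*Step 2: comparing $p^*RY$ with $Y$.* For $\sigma:[n]\to I$, let $\Delta^\sigma$ be the semisimplicial $n$-simplex, mapped to $N_{p\sigma}$ by $(\sigma,\mathrm{id})$. Its last-vertex functor preserves terminal objects, so it is a cofinal weight. Moreover $\Delta^\sigma\otimes Y=Y_\sigma$.

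Put $V_\sigma=\Delta^\sigma\sqcup X_{p\sigma}$. We construct a family $W$ of cofinal weights on $DI$, with a map $V\to W$, by induction on dimension. The semisimplicial set $L_\sigma W\sqcup_{L_\sigma V}V_\sigma$ is a weight at $p\sigma$, since $\partial\sigma$ is finite. Let $W_\sigma$ be a cofinal weight receiving a map from it, as in Lemma 5.3. By $(*)$ we obtain weak equivalences, natural in $Y$,
$$Y\xrightarrow{\sim}W\otimes Y\xleftarrow{\sim}p^*RY.\tag{5.4}$$

*Step 3: comparing $RY$ with a given section.* Suppose $Y\to p^*Z$ is a weak equivalence, with $Z\in\Gamma(I)$. The maps $f_!Y_\sigma\to f_!Z_{p\sigma}\to Z_b$ induce maps $K\otimes Y\to Z_b$, natural in $b$ and $K$.

For the vertex $\sigma=(b)$ and $K=\Delta^\sigma$, this is the given weak equivalence. Applying $(*)$ to $\Delta^\sigma\to W_\sigma\leftarrow X_b$ gives a natural weak equivalence
$$RY\xrightarrow{\sim}Z.\tag{5.5}$$

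*Step 4: conclusion.* Fix $n$ and put
$$A=w(\Gamma(I)^{[n]}),\qquad B=w(\Gamma^{S_0}(DI)^{[n]}).$$
Let $B^c\subset B$ consist of the strings of cofibrant sections. By Proposition 3.4 and (4.3), the inclusion $B^c\to B$ is a weak homotopy equivalence, and it suffices to show that $p^*:A\to B$ is one.

By (5.4), the composite $p^*R:B^c\to B$ is a weak homotopy equivalence.

Let $Z:P\to A$ be a functor from a finite poset. Choose a cofibrant replacement $Y\to p^*Z$ on $DI\times[n]\times P$. By Lemma 3.2 it defines a functor $Y:P\to B^c$. By (5.5), $RY$ is homotopic to $Z$. Thus $R$ is surjective on free homotopy classes of maps from points and spheres.

It follows that $p^*$ is bijective on components and surjective on homotopy groups. An element of its kernel is freely homotopic to some $R\beta$. Then $p^*R\beta$ is null, so $\beta$ is null, and the element is trivial. ∎

**Proof of (3)⇒(1) in Theorem A for uncountable $\kappa$.** By regularity, each $N_b$ has fewer than $\kappa$ simplices. By Lemma 4.1, $X_b=N_b$ is a resolution. ∎

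## 6. Finite resolutions

The semisimplicial set $N_b$ is never finite, so the case $\kappa=\aleph_0$ needs a different construction. We first show that the relevant Wall obstruction vanishes.

**Lemma 6.1.** *A finite category $J$ with $\operatorname{Dim}J<\infty$ has no nontrivial automorphisms.*

*Proof.* The group $G=\operatorname{Aut}(a)$ acts on the object $\mathrm{id}_a$ of $FJ$ through $g\mapsto(g^{-1},g)$. It acts freely on each set $FJ(h,\mathrm{id}_a)$, because $vhu=\mathrm{id}$ and $gv=v$ force $g=\mathrm{id}$. Evaluating a projective resolution of finite length at $\mathrm{id}_a$ shows that the finite group $G$ has finite cohomological dimension. So $G$ is trivial. ∎

We will use two elementary facts about finite categories. Every endomorphism has a unique idempotent power. A retract of $b$ cut out by a nonidentity idempotent has strictly fewer endomorphisms than $b$.

**Lemma 6.2.** *Let $T$ be a finite category in which idempotents split and all isomorphisms are identities. For every finitely generated projective $T$-module $H$, there are finite sums $Q,Q'$ of representable modules with $H\oplus Q\cong Q'$.*

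*Proof.* For an idempotent $e$ in a ring $\Lambda$, the sequence
$$K_0(e\Lambda e)\to K_0(\Lambda)\to K_0(\Lambda/\Lambda e\Lambda)$$
is exact. Indeed, write an element of the kernel as $[M]-[N]$ with $M/\Lambda eM\cong N/\Lambda eN$. Lift this isomorphism to a map $N\to M$, and extend it to a surjection $N\oplus(\Lambda e)^s\to M$. Its kernel $M'$ is finitely generated projective and satisfies $M'=\Lambda eM'$. So $M'$ is a summand of some $(\Lambda e)^t$, and is therefore induced from $e\Lambda e$. Finally, $[M]-[N]=s[\Lambda e]-[M']$.

Now let $\Lambda=\mathbb ZT$ be the category algebra. Order the objects $t_1,\dots,t_m$ by nondecreasing number of endomorphisms. Let $e_k$ be the identity of $t_k$, and put $\Lambda_k=\Lambda/(e_1,\dots,e_{k-1})$.

The ring $e_k\Lambda_ke_k$ has as a basis the endomorphisms of $t_k$ that factor through no earlier object. The identity is one of these. Any other endomorphism has a nonidentity idempotent power, and this power factors through an earlier object. A finite semigroup of nilpotent elements is nilpotent. So $e_k\Lambda_ke_k$ is the sum of $\mathbb Z$ and a nilpotent ideal, and its finitely generated projective modules are free.

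By descending induction using the exact sequence, $K_0(\Lambda_k)$ is generated by the classes $[\Lambda_ke_l]$ with $l\ge k$. The case $k=1$ is the lemma. ∎

**Proposition 6.3.** *If $I$ satisfies condition (3) of Theorem A for $\kappa=\aleph_0$, then it has an $\aleph_0$-resolution.*

*Proof.* A *poset system* will mean a functor $b\mapsto K_b$ from $I$ to finite posets and strictly monotone maps, with natural functors $q_b:K_b\to I/b$. For $g:a\to b$, let $K^g$ be the finite poset $g/q_b$. This defines a functor of $g\in FI$.

It suffices to find a poset system with every $K^g$ contractible. Indeed, each $q_b$ is then cofinal. Let $X_b$ be the semisimplicial set of strict chains in $K_b$. It is functorial in $b$ by strict monotonicity. The functor $\max:\operatorname{el}X_b\to K_b$ is cofinal: the chains with maximum at least $k$ deformation retract, by intersection, onto the chains in the contractible poset $(K_b)_{\ge k}$. So $X$ is a resolution.

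*Attaching a cell.* Let $f:a\to b$. Let $P$ be the face poset of a triangulated $(m-1)$-sphere, empty if $m=0$. Let $\varphi:P\to K^f$ be monotone, and write $\varphi(z)=(k_z,\alpha_z)$ with $\alpha_z:f\to q_b(k_z)$. Define
$$K'_c=K_c\sqcup\big(I(b,c)\times P^\triangleright\big).$$
Keep the order on each piece. For $z\in P$ and $k\in K_c$, declare $(v,z)<k$ when $K_v(k_z)\le k$.

Extend $q_c$ by sending $\{v\}\times P^\triangleright$ constantly to $vf$. Send a relation $(v,z)<k$ to $\alpha_z$ followed by $q_c(K_v(k_z)\le k)$. An arrow $c\to c'$ acts on the new elements by composition with $v$. This makes $K'$ a poset system.

The poset $K'^g$ is the union of two subposets. One is the poset mapping cylinder of the map $FI(f,g)\times P\to K^g$ induced by $\varphi$. The other is the union of cones $FI(f,g)\times P^\triangleright$. They meet in $FI(f,g)\times P$, and every chain lies in one of them. The cylinder deformation retracts onto $K^g$, naturally in $g$.

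So, up to homotopy, $K'^g$ is obtained from $K^g$ by attaching one $m$-cell for each element of $FI(f,g)$. The relative homology is the representable module $\mathbb Z\langle f\rangle=\mathbb Z\,FI(f,-)$ in degree $m$. The boundary of its generator is the class of $\varphi$. We call this operation *attaching an $m$-cell at $f$*. By simplicial approximation, every homotopy class of maps $S^{m-1}\to|K^f|$ can be used.

*The induction.* Preorder the objects of $I$ by the existence of arrows. The equivalence classes form a poset with finite principal ideals, so they admit a well-ordering that refines this order.

Start with $K=\varnothing$ and treat the classes in turn. At the class of $b$, we will attach finitely many cells at arrows with target in that class. These cells change $K_c$ only when there is an arrow $b\to c$. Hence each $K_c$ changes only finitely often, and classes already treated are unaffected.

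Put $J=I_{\le b}$, a finite category. Let $T\subset FJ$ be the cosieve of arrows with target in the class of $b$. By induction, $K^g$ is contractible for $g\in FJ\setminus T$, and $K|_J$ has been built from finitely many cells. Choose $n\ge\max(2,\operatorname{Dim}J)$ that also bounds the dimensions of these cells.

For $m=0,1,\dots,n$ in turn, attach finitely many $m$-cells at objects of $T$ to make every $K^g$, for $g\in T$, $(m-1)$-connected. This is possible because $T$ is finite, and a finite complex has finitely many components and, when connected, a finitely generated first nonzero homotopy group. Further $m$-cells do not destroy $(m-1)$-connectivity.

Let $H$ be the $FJ$-module $g\mapsto H_n(K^g)$. It is finitely generated and vanishes off $T$. We claim that it is projective.

In the derived category of $FJ$-modules, the chain complex $\mathsf C$ of $g\mapsto K^g$ is an iterated extension of objects $\mathbb Z\langle f\rangle[m]$ with $m\le n$. So $\operatorname{Ext}^{n+1}(\mathsf C,M)=0$ for every module $M$. There is a triangle $H[n]\to\mathsf C\to\mathbb Z$, which gives an exact sequence
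$$\operatorname{Ext}^{n+1}(\mathsf C,M)\to\operatorname{Ext}^1(H,M)\to\operatorname{Ext}^{n+2}(\mathbb Z,M).$$
Both outer terms vanish, which proves the claim.

Modules vanishing off the cosieve $T$ are the same as $T$-modules. So $H$ is a finitely generated projective $T$-module. By Lemma 6.1 and skeletality, all isomorphisms of $J$, and hence of $T$, are identities. Idempotents split in $FJ$ because it is a discrete opfibration over $J^{op}\times J$. They therefore split in the cosieve $T$.

Lemma 6.2 gives $H\oplus Q\cong Q'$, where $Q$ and $Q'$ are finite sums of modules $\mathbb Z\langle f\rangle$ with $f\in T$. Attach one $n$-cell along a constant map for each summand of $Q$. The $n$-th homology becomes $H\oplus Q\cong Q'$. By the Hurewicz theorem, the generator of each summand $\mathbb Z\langle f\rangle$ of $Q'$ is represented by a sphere in $K^f$. Attach an $(n+1)$-cell at $f$ along each of these spheres.

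The resulting boundary map $Q'\to H\oplus Q$ is an isomorphism. So all $K^g$ with $g\in FJ$ are now simply connected and acyclic, hence contractible. ∎

Propositions 5.1 and 6.3 finish the proof of (3)⇒(1). The implication (1)⇒(2) follows by taking constant diagrams.

## 7. Necessity in Theorem A

Assume (2). We apply it to a single test category.

**The test category.** Let $\mathcal T$ be the category of simplicial sets $K$ over the nerve of $I$ with fewer than $\kappa$ nondegenerate simplices. For $a\in I$, put
$$K^a=(a/I)\times_IK.$$
Take the monomorphisms as cofibrations. Call $K\to K'$ a weak equivalence if every $K^a\to K'^a$ is a weak homotopy equivalence. The functors $K\mapsto K^a$ preserve colimits, monomorphisms and mapping cylinders. So $\mathcal T$ is a $\kappa$-cofibration category.

Consider the functor $DI\to\mathcal T$ that sends $\sigma$ to $(\sigma:\Delta^n\to I)$. There is a natural weak equivalence $(\Delta^n)^a\to I(a,p\sigma)$, because each of its fibers is the nerve of a category with a terminal object. So the functor sends $S_0$ to weak equivalences. By Lemma 4.1 it induces a functor $I\to L\mathcal T$.

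By (2), this functor is equivalent to $\gamma X$ for some $X:I\to\mathcal T$. Consequently there are bijections
$$\pi_0X_b^a\cong I(a,b),$$
natural in $a$ and $b$, and every component of $X_b^a$ is contractible. Let $X^f$ be the component labelled by $f:a\to b$. It is functorial in $f\in FI$.

For a vertex $x$ of $X_b$ lying over $c$, let $\varepsilon(x):c\to b$ be the label of $(\mathrm{id}_c,x)\in X_b^c$. By naturality, $(u,x)$ has label $\varepsilon(x)u$, and $\varepsilon(X_vx)=v\varepsilon(x)$. An edge $x\to x'$ over an arrow $u$ gives $\varepsilon(x)=\varepsilon(x')u$.

**Cardinality.** For each $a$, choose a vertex $(u_a,x_a)$ of $X_a^a$ labelled $\mathrm{id}_a$. Then $a$ is a retract of the object over which $x_a$ lies. Every $f:a\to b$ satisfies
$$f=\varepsilon(X_fx_a)\,u_a.$$
So $I(a,b)$ injects into the vertex set of $X_b$, and all hom-sets are $\kappa$-small. In particular, each object has fewer than $\kappa$ retracts, since $I$ is skeletal.

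If $f:a\to b$ exists, then $a$ is a retract of the object over which the vertex $X_fx_a$ of $X_b$ lies. By regularity, $b$ is the target of fewer than $\kappa$ arrows. This finishes the proof for uncountable $\kappa$. From now on let $\kappa=\aleph_0$.

**Dimension.** Let $J=I_{\le b}$ and $d=\max_{c\in J}\dim X_c$. For $f\in FJ$, let $B^f$ be the nerve of the category of factorizations of $f$ into two arrows. This category has an initial object, and
$$B^f_n=\coprod_{a_0\to\cdots\to a_n}FJ(a_0\to a_n,\ f).$$
So the unnormalized chain complex $\mathbb ZB$ is a projective resolution of the $FJ$-module $\mathbb Z$.

The labels $\varepsilon$ define natural maps $X^f\to B^f$, sending a vertex $(u,x)$ to the factorization $f=\varepsilon(x)u$. Each $X^f$ is contractible of dimension at most $d$. Its Moore complex therefore vanishes above degree $d$ and maps to $\mathbb ZB^f$ by a quasi-isomorphism.

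This quasi-isomorphism factors through the subcomplex $\mathbb ZB_{\le d}$. So, in the derived category, $\mathbb Z$ is a retract of a complex of projectives in degrees $0,\dots,d$. Hence $\operatorname{Dim}J\le d$.

**Idempotents.** Let $e:b\to b$ be idempotent, and let $K\subset X_b$ be the image of $X_e$. Then $K^a$ has contractible components, indexed by $eI(a,b)$. Its normalized chains give a finite resolution of the projective presheaf $\mathbb Z[eI(-,b)]$ by finite sums of representables, with one summand for each nondegenerate simplex of $K$.

Let $\sim$ be the equivalence relation on endomorphisms of $I$ generated by $uv\sim vu$. The Hattori–Stallings rank of a finitely generated projective presheaf is the trace of an idempotent matrix defining it. It is additive and takes values in the free abelian group on the $\sim$-classes. The resolution shows that $[e]$ is an integer combination of classes of identities. So $e\sim\mathrm{id}_c$ for some $c$.

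It remains to check that the property "the idempotent power splits" is invariant under $\sim$. Choose $N$ such that $(uv)^N$ and $(vu)^N$ are both idempotent. They equal $st$ and $ts$, where $s=u$ and $t=v(uv)^{N-1}$. If $ts=ir$ with $ri=\mathrm{id}$, then
$$(si)(rt)=st,\qquad(rt)(si)=\mathrm{id}.$$
So $st$ splits. Hence $e$ splits, and Theorem A is proved. ∎

## 8. Necessity in Theorem B(1)

Suppose that every diagram on $I$ strictifies. By Theorem A and Lemma 6.1, each object is the target of finitely many arrows, idempotents split, and all isomorphisms are identities.

A diagram on a sieve extends to $I$ by placing the terminal category at all other objects. This changes neither $\Gamma$ nor $\Gamma_\infty$. So it suffices to construct counterexamples on sieves.

### Step 1: all endomorphisms are identities

Suppose not. Choose a finite sieve $J$ containing a nonidentity endomorphism, and an object $b\in J$ with the largest number of endomorphisms. Then $b$ has a proper retract $a\xrightarrow{s}b\xrightarrow{r}a$, and the only split monomorphism out of $b$ in $J$ is the identity.

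Let $\mathcal A$ be the category of finitely generated abelian groups. Take all maps as cofibrations and the rational isomorphisms as weak equivalences. These admit a calculus of fractions, so $L\mathcal A$ is the ordinary category of finite-dimensional $\mathbb Q$-vector spaces [DK, §7].

Put $C_k=\mathcal A$ for $k\ne b$, and $C_b=\mathcal A\times[1]$. In $[1]$, all maps are cofibrations and only the identities are weak equivalences. Define $\iota_k:\mathcal A\to C_k$ and $\rho_k:C_k\to\mathcal A$ to be identities for $k\neq b$, and put
$$\iota_bx=(x,0),\qquad\rho_b(x,0)=x,\qquad\rho_b(x,1)=x\oplus x.$$
The functor $\rho_b$ sends $(x,0)\to(x,1)$ to the first inclusion.

For nonidentity $f:k\to l$, put $f_!=\iota_l\rho_k$. This is functorial, because $\rho_l\iota_l=\mathrm{id}$ and $\mathrm{id}_b$ is not a composite of nonidentity arrows.

The localized diagram has a section $Y$ with $Y_k=\mathbb Q$ for $k\ne b$ and $Y_b=(\mathbb Q,1)$. Its structure maps are given by $(1,\tfrac12):\mathbb Q^2\to\mathbb Q$ along nonidentity arrows out of $b$, and by the identity of $\mathbb Q$ otherwise.

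Suppose $Y\simeq\gamma X$, and write $X_b=(x,1)$. The structure maps along $s$ and $r$ give an endomorphism
$$X_a\to x\xrightarrow{\ \mathrm{in}_2\ }x\oplus x\to X_a$$
of a finitely generated abelian group of rank one. Rationally it is multiplication by $\tfrac12$, which is impossible.

### Step 2: $I$ is free

By Step 1, $I$ is direct, with $\deg b$ the number of objects of $I_{\le b}$. Call an object of $\partial b$ *maximal* if it is the source of no nonidentity arrow in $\partial b$. The maximal objects are the indecomposable arrows into $b$. Every object of $\partial b$ maps to one of them.

Suppose that, for every $b$, each object of $\partial b$ has exactly one arrow to a maximal object. Then every nonidentity arrow is uniquely of the form $gh$ with $g$ indecomposable. By induction, $I$ is free on its indecomposable arrows, as required.

Otherwise there are $b$ and $x\in K=\partial b$ such that the set $U$ of arrows from $x$ to maximal objects has at least two elements. Regard $U$ as a subfunctor of $K(x,-)$, and put
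$$G=K(x,-)\sqcup_UK(x,-):K\to\mathrm{Set}.$$
The colimit of $G$ is a point. Its homotopy colimit is the unreduced suspension of the set $U$, which has nonzero $H_1$.

Define a diagram on $I_{\le b}$ as follows.

- $C_b$ is the category of simplicial sets, with its usual cofibrations and weak equivalences.
- For $k\ne b$, $C_k$ is the category of presheaves of sets on $I/k$. All maps are cofibrations, and the weak equivalences are the isomorphisms.
- Arrows between objects other than $b$ act by left Kan extension.
- A nonidentity arrow $k\to b$ acts by the colimit-preserving extension of $I/k\to K\xrightarrow{G}\mathrm{Set}\subset\mathrm{sSet}$.

The presheaves represented by the objects $\mathrm{id}_k$ form a section on $I_{<b}$ whose latching diagram at $b$ is $G$. Extend it to $Y\in\Gamma_\infty(I_{\le b})$ by the homotopy colimit cocone.

Suppose $Y\simeq\gamma X$. Since $LC_k=C_k$ for $k\neq b$, the latching diagram of $X$ at $b$ is isomorphic to $G$. The composite
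$$\operatorname{hocolim}G\to\operatorname{colim}G\to X_b$$
must then be a weak equivalence. But it factors through a point, a contradiction. This completes the proof of Theorem B. ∎

## 9. Examples

**Corollary 9.1.** *Let $I$ be a Reedy category in which every object is the target of finitely many arrows. Then every $\aleph_0$-exact diagram on $I$ strictifies. In particular, $L(C^I)\simeq\operatorname{Fun}(I,LC)$ for every cofibration category $C$.*

This applies to retractions and to truncated simplicial and cosimplicial objects, although $C$ need not have matching objects.

*Proof.* We check condition (3). Write an idempotent as $e=ir$ in Reedy normal form, and likewise write $ri=i'r'$. Then $e=e^2=(ii')(r'r)$. Uniqueness of the factorization makes $i'$ and $r'$ identities. So $e$ splits.

Each $J=I_{\le b}$ is a finite Reedy category. The following argument for $\operatorname{Dim}J<\infty$ is essentially known; compare [C+, §6.5]. Call a set-valued functor *cellular* if it lies in the smallest class that contains $\varnothing$ and the representables and is closed under pushouts along monomorphisms. External products of cellular functors are cellular.

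The skeletal filtration [RV] builds $\operatorname{Hom}_J$ by attaching, in order of degree, the inclusions
$$\partial J(-,r)\times J(r,-)\ \cup\ J(-,r)\times\partial J(r,-)\ \subset\ J(-,r)\times J(r,-).$$
Here $\partial$ denotes the arrows that factor through an object of degree less than $\deg r$. Fixing one variable and inducting on degree shows that $\partial J(-,r)$ and $\partial J(r,-)$ are cellular. So $\operatorname{Hom}_J$ is cellular.

For cellular $M$ and any map $M\to\operatorname{Hom}_J$, the $FJ$-module $f\mapsto\mathbb Z[\text{fiber over }f]$ has finite projective dimension. Indeed, it is projective when $M$ is representable, and pushouts along monomorphisms give short exact sequences. Taking $M=\operatorname{Hom}_J$ gives $\operatorname{Dim}J<\infty$. ∎

Theorems A and B also decide the following cases.

- **Posets.** All $\kappa$-exact diagrams on a poset strictify exactly when its principal ideals are $\kappa$-small. Towers fail for $\aleph_0$ and work for $\aleph_1$.
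- **Groups.** Here the lax limit is the $\infty$-category of homotopy fixed points. For $\kappa=\aleph_0$, only the trivial group works. For uncountable $\kappa$, exactly the groups of order less than $\kappa$ work.
- **The commutative square.** All $\aleph_0$-exact diagrams on it strictify, but some diagram of weak-equivalence-preserving functors does not.
- **The dimension condition is not redundant.** Let $I$ be the idempotent completion of the monoid $\{1,x,0\}$ with $x^2=0$. It is finite and has no nontrivial automorphisms. Its category algebra is Morita equivalent to $\mathbb Z\times\mathbb Z[x]/(x^2)$, which has infinite Hochschild dimension. Hochschild–Mitchell cohomology is a special case of Baues–Wirsching cohomology [BW], so $\operatorname{Dim}I=\infty$.
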